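# A Fifth-Power Law for the Transfer of Energy and the Production of Information in the Fermi–Pasta–Ulam Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a power law relating the transfer of energy to the production of information in the Fermi–Pasta–Ulam β-chain. Our main result concerns periodic chains whose number of particles is a multiple of six. At every sufficiently large energy per particle, we construct an ergodic measure for which the rate of transfer between kinetic and potential energy, per particle, is comparable to the fifth power of the Kolmogorov–Sinai entropy. The same law holds for the largest Lyapunov exponent and for the sum of the positive exponents per particle, with constants independent of the energy and of the length of the chain. In particular, these chains have positive topological entropy at high energy, and it grows as the fourth root of the energy. We also show that a fifth-power inequality, with an explicit constant, holds for every ergodic measure, energy and length, with periodic or fixed ends. The proofs use no numerical computation.

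## 1 Introduction

A deterministic system produces information when its motion keeps revealing new digits of its initial condition. The rate of production is the Kolmogorov–Sinai (KS) entropy $H_{KS}$. It satisfies Ruelle's inequality [1]:

$$H_{KS}\le\Sigma,\qquad \Sigma=\sum_{\lambda_i>0}\lambda_i,\tag{1}$$

where $\lambda_1\ge\lambda_2\ge\dots$ are the Lyapunov exponents. The inequality can be strict. An unstable periodic orbit, for example, has $\Sigma>0$ and produces no information.

Antonopoulos, Bianco-Martinez and Baptista [2] asked how these rates depend on the exchange between kinetic energy $K$ and potential energy $P$. For a Fermi–Pasta–Ulam (FPU) chain of $N$ particles with fixed ends, they found numerically that

$$\Big\langle\Big|\frac{dK}{dt}\Big|\Big\rangle\propto\lambda_1^{\,b}\approx\Big(\frac{2\Sigma}{N}\Big)^{b},\tag{2}$$

with $b\approx2.60$ for $N=14$ and energies $E\in[30,47]$. Wider energy intervals required further fitting parameters. They identified $\lambda_1$ with their bound $I_c^{KP}$ for the Mutual Information Rate between $K$ and $P$, and used $\Sigma$ in place of $H_{KS}$.

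Our main result is a proof of such a law at high energy, with the exact exponent and with the entropy itself. We write $f\asymp g$ when $f/g$ lies between two positive constants.

*There is $e_0>0$ such that every periodic FPU β-chain with $N$ divisible by $6$ and $\beta E/N\ge e_0$ has an ergodic invariant measure of energy $E$ for which*

$$\frac{\beta}{N}\Big\langle\Big|\frac{dK}{dt}\Big|\Big\rangle\asymp H_{KS}^{\,5}\asymp\lambda_1^{5}\asymp\Big(\frac{\Sigma}{N}\Big)^{5}\asymp\Big(\frac{\beta E}{N}\Big)^{5/4}.\tag{3}$$

*The constants do not depend on $N$, $\beta$ or $E$.*

Our second result applies to all motions. Let $n$ be the number of springs, and let $W$ be the sum of the mean absolute rates at which they exchange energy with the particles.

*For periodic or fixed ends, every $N$, every energy and every ergodic invariant measure,*

$$H_{KS}\le\Sigma\le\frac74\,n\Big(\frac{\beta W}{n}\Big)^{1/5}.\tag{4}$$

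The scaling $\lambda_1\propto E^{1/4}$ has long been expected. It follows from geometric and modulational approximations [3,4] and from dimensional analysis [5], and the large-energy fits of Ref. [2] are close to it. These arguments do not prove that the entropy is nonzero. Neither do the non-integrability results of Umeno [6], which exclude first integrals. The rigorous theory of periodic chains reviewed in Ref. [7] deals mainly with low energies and the slow decay of correlations. To our knowledge, positive topological entropy at high energy has not been proved before for the FPU chain with equal masses. The difficulty is that its high-energy limit, the purely quartic chain, has no small parameter.

We obtain a small parameter from a periodic orbit whose Floquet multipliers all equal one. The slow motion near it has a channel like those of the $x^2y^2$ potential. The description of such channels by adiabatic excursions separated by jumps of the action goes back to Chirikov and Shepelyansky [8] and Medvedev [9]. We turn it into a proof using the stretching of paths, as in Ref. [10]. To return from the slow system to the chain, we combine normally hyperbolic laminations, familiar from Arnold diffusion [11], with a minimization for non-periodic twist maps in the spirit of Kunze and Ortega [12].

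Section 2 introduces the model, the periodic orbit and the theorems we quote. In Subsecs. 3.1–3.3 we derive the slow system and prove that it is chaotic. Subsection 3.4 shows that its entropy survives perturbation, Subsec. 3.5 completes the proof of Eq. (3), and Subsec. 3.6 treats other measures and fixed ends. The Discussion states what remains open, and the Appendix proves Eq. (4).

## 2 Materials and Methods

### 2.1 Fermi–Pasta–Ulam Hamiltonian

We consider

$$H=K+P=\frac12\sum_{j=1}^N\dot x_j^2+\sum_jV(r_j)=E,\qquad V(r)=\frac{r^2}{2}+\frac{\beta r^4}{4},$$

where $r_j=x_{j+1}-x_j$ and $\beta>0$. With fixed ends, $x_0=x_{N+1}=0$ and $n=N+1$. With periodic ends, $x_{j+N}=x_j$ and $n=N$, and we keep the center of mass at rest at the origin. The energy surfaces are compact in both cases.

### 2.2 Quantities calculated on the energy surface

Entropies and exponents refer to an ergodic invariant probability measure on $\{H=E\}$. The average over this measure, or equivalently over time, is denoted by $\langle\cdot\rangle$. Conservation of energy gives

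$$\Big\langle\Big|\frac{dK}{dt}\Big|\Big\rangle\le W=\sum_j\Big\langle\Big|\frac{d}{dt}V(r_j)\Big|\Big\rangle .$$

The topological entropy $h_{top}(E)$ is the supremum of $H_{KS}$ over these measures.

### 2.3 Set of initial conditions

When $6$ divides $N$, the states with $x_{j+6}=x_j$ form an invariant copy of the six-particle ring, with energy $6E/N$. Put

$$\Omega=(54\beta E/N)^{1/4},\qquad\delta=\Omega^{-2}.\tag{5}$$

We measure time in units of $\Omega^{-1}$ and length in units of $\Omega\sqrt{2/(9\beta)}$. The six-particle ring then has energy $1/2$ and spring potential $\delta r^2/2+r^4/18$. We set $\delta=0$ until Subsec. 3.5.

Split the ring into two triples, with the orthonormal coordinates

$$q_1=\frac{x_1-2x_2+x_3}{\sqrt6}+i\,\frac{x_1-x_3}{\sqrt2},\qquad q_2=\frac{x_4-2x_5+x_6}{\sqrt6}+i\,\frac{x_4-x_6}{\sqrt2},$$

and $Z=(x_4+x_5+x_6-x_1-x_2-x_3)/\sqrt6$. Define

$$\sigma=\frac{\operatorname{Im}(q_1+q_2)}{\sqrt2},\qquad\tau=\frac{\operatorname{Im}(q_1-q_2)}{\sqrt2},\qquad D=\frac{2Z+\operatorname{Re}(q_2-q_1)}{\sqrt6}.$$

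Then $x_4-x_3=\sigma+D$, $x_1-x_6=\sigma-D$, $x_1-x_3=\sigma+\tau$ and $x_4-x_6=\sigma-\tau$.

As is well known, a quartic ring of three particles is isotropic: the fourth powers of its three strains add up to $\frac92|q|^4$. Adding and subtracting the springs that would close each triple, we obtain exactly

$$H=\sum_{l=1}^2\Big(\frac{|\dot q_l|^2}{2}+\frac{|q_l|^4}{4}\Big)+\frac{\dot Z^2}{2}+U,\qquad U=\frac23\sigma^2(D^2-\tau^2)+\frac19(D^4-\tau^4).\tag{6}$$

Let $u$ solve $\ddot u=-u^3$ with $u(0)=1$ and $\dot u(0)=0$, and let $T$ be its period. Our initial conditions lie near the periodic orbit

$$q_1=q_2=u(t),\qquad Z=0,\tag{7}$$

whose displacement pattern is $(1,-2,1,1,-2,1)$. The coupling $U$ vanishes to fourth order on it.

Let a bar denote the mean over one period, and put $a=\overline{u^2}>0$. Averaging the derivatives of $u\dot u$ and $u^3\dot u$, and using $2\dot u^2=1-u^4$, gives

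$$\overline{u^4}=\tfrac13,\qquad\overline{u^2\dot u^2}=\tfrac a5.\tag{8}$$

Clearly also $\overline{u^2\dot u}=0$.

### 2.4 Results from the theory of dynamical systems

We use three standard theorems.

**(K)** Let a smooth surface diffeomorphism have an ergodic measure with compact support and positive entropy. Then every neighborhood of the support contains a compact hyperbolic invariant set of positive entropy [13, Theorem S.5.9].

**(L)** Let a diffeomorphism $f$ be 2-normally hyperbolic to a compact lamination, with smooth boundaryless leaves that are each invariant. If $\tilde f$ is $C^2$-close to $f$, every leaf immersion $\iota$ has a $C^2$-close immersion $\tilde\iota$ satisfying $\tilde f\circ\tilde\iota=\tilde\iota\circ g$. Here $g$ is $C^2$-close to the map induced by $f$ on the leaf. The closeness is uniform over the leaves [14, §§6–7].

**(R)** An exponential dichotomy on $\mathbb R$ of a linear differential equation persists, with the same dimensions, under uniformly small changes of the coefficients. The admissible size depends only on the constants of the dichotomy [15].

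## 3 Results

### 3.1 Slow motion near the periodic orbit

Consider one oscillator $h=\frac12|\dot q|^2+\frac14|q|^4$, with angular momentum $L$. The set $\{h=1/4,\,L=0\}$ is a regular Liouville torus, because the vector fields of $h$ and $L$ are nonzero and orthogonal on it. On a double cover of its neighborhood, there are therefore angles $s\in\mathbb R/T\mathbb Z$ and $\psi$, with conjugate actions $J$ and $L$, such that

$$q=u(s)e^{i\psi}+O(|J|+|L|).$$

The origin of $J$ is placed on the torus.

For $L=0$, the energy is proportional to the $4/3$ power of the unshifted action. Since $\partial_Jh(0,0)=1$, this gives $h(J,0)=\frac14(1+3J)^{4/3}$. By reflection symmetry, $h$ is even in $L$.

The transverse variational equation $\ddot\xi=-u^2\xi$ has the solution

$$\xi=-2\dot u-u\int_0^tu^2\,dt',\qquad u\dot\xi-\dot u\xi=1.$$

This is a unit variation of $L$, and its secular part is $-atu(t)$. Hence $\partial_L^2h(0,0)=-a$, and

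$$h=\tfrac14+J+\tfrac12J^2-\tfrac a2L^2+O\big((|J|+|L|)^3\big).$$

For the two triples, introduce

$$\vartheta=\frac{s_1+s_2}{2},\qquad\Theta=\frac{s_2-s_1}{\sqrt2},\qquad X=\frac{\psi_1+\psi_2}{\sqrt2},\qquad Y=\frac{\psi_1-\psi_2}{\sqrt2},$$

with their conjugate momenta. The momentum conjugate to $\vartheta$ is $J_1+J_2$. Rescale $X,Y,Z,\Theta$ by $\epsilon$ and their momenta by $\epsilon^2$. Up to terms $O(\epsilon^2)$,

$$\sigma=\epsilon uX,\qquad\tau=\epsilon uY,\qquad D=\epsilon\,\frac{2Z+\sqrt2\,\dot u\,\Theta}{\sqrt6},$$

where $u=u(\vartheta)$.

On $H=1/2$ we solve for $J_1+J_2=O(\epsilon^4)$ and use $\vartheta$ as time. The symplectic form has been multiplied by $\epsilon^3$. The reduced Hamiltonian is therefore $\epsilon\mathcal H_0+O(\epsilon^2)$, is $T$-periodic in $\vartheta$, and is smooth in all variables including $\epsilon$. By Eqs. (6) and (8), the mean of $\mathcal H_0$ is

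$$\begin{aligned}\mathcal H={}&-\frac a2(p_X^2+p_Y^2)-\frac29X^2Y^2-\frac1{27}Y^4\\&+\frac12(p_Z^2+p_\Theta^2)+X^2\Big(\frac{4a}{9}Z^2+\frac{2a}{45}\Theta^2\Big)+Q_4(Z,\Theta),\end{aligned}\tag{9}$$

where $Q_4$ is a quartic form.

Let $\phi^t$ be the flow of $\mathcal H$ and $v_{\mathcal H}$ its vector field. The return map $F$ to the section $\vartheta=0$ is symplectic. On bounded sets it equals $\mathrm{id}+\epsilon Tv_{\mathcal H}+O(\epsilon^2)$, with derivatives. Convergence of the Euler scheme gives

$$F^m\to\phi^1\ \text{ in }C^2\ \text{ as }\epsilon\to0,\qquad m=\lfloor1/(\epsilon T)\rfloor,\tag{10}$$

on any closed ball from which the flow exists for $|t|\le2$.

The subspace $Z=\Theta=p_Z=p_\Theta=0$ is invariant under $\phi^t$. After multiplying time by $\sqrt{4a/9}$, the motion in it obeys

$$\ddot X=-XY^2,\qquad\ddot Y=-X^2Y-\tfrac13Y^3,\tag{11}$$

and the variational equations normal to it are

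$$\ddot Z=-2X^2Z,\qquad\ddot\Theta=-\tfrac15X^2\Theta.\tag{12}$$

### 3.2 Excursions along the channel

We study Eq. (11) on the level $\dot X^2+\dot Y^2+X^2Y^2+Y^4/6=1$. Start with $X=0$ and $\dot X>0$, and write $Y=\sqrt\gamma\,y$ with $\gamma$ small. Then $\ddot X=-\gamma Xy^2$. Thus $X$ is concave while it is positive, and $|\dot X|\le1$.

Each of $y$, $Z$ and $\Theta$ solves

$$\ddot\xi+\nu^2X^2\xi=\kappa\,\frac{\ddot X}{X}\,\xi,\tag{13}$$

with $(\nu,\kappa)=(1,\frac13)$, $(\sqrt2,0)$ and $(1/\sqrt5,0)$, respectively. Put $\omega=\nu|X|$ and $\Phi=\int_0^t\omega\,dt'$, and define the complex amplitude

$$c(t)=e^{-i\Phi}\,\frac{\omega\xi-i\dot\xi}{\sqrt{2\omega}},\qquad\text{so that}\qquad\xi=\sqrt{2/\omega}\,\operatorname{Re}(ce^{i\Phi}).$$

**Motion far from $X=0$.** Let $R$ be large. On an interval where $X\ge R$, Eq. (13) gives

$$\dot c=\frac{\dot X}{2X}e^{-2i\Phi}c^*+O\Big(\frac{|\ddot X|}{X^2}|c|\Big),$$

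where the star denotes complex conjugation. The corrected amplitude $\tilde c=c+\dot Xe^{-2i\Phi}c^*/(4i\omega X)$ then satisfies

$$\Big|\frac{d\tilde c}{dt}\Big|\le C\Big(\frac{|\ddot X|}{X^2}+\frac{|\dot X|}{X^3}\Big)|\tilde c|.$$

By concavity and $|\dot X|\le1$, the bracket has integral at most $3/R^2$. Gronwall's inequality gives

$$|c(t)-c(t')|\le CR^{-2}|c(t')|\tag{14}$$

throughout the interval, whatever its length.

**Passage through $X=0$.** The limiting equation is $\ddot\xi+\nu^2t^2\xi=0$. By Eq. (14), its amplitudes have limits $c_\pm$ as $t\to\pm\infty$. For $t>0$, its even and odd solutions are $\sqrt t\,J_{\mp1/4}(\nu t^2/2)$, where $J_{\mp1/4}$ are Bessel functions. Their standard asymptotics give, up to positive factors,

$$(c_-,c_+)=(e^{i\pi/8},e^{-i\pi/8})\quad\text{and}\quad(c_-,c_+)=(-e^{3i\pi/8},e^{-3i\pi/8}).$$

Therefore, for every $\nu$,

$$c_+=Bc_-,\qquad Bc=\sqrt2\,c-ic^*.\tag{15}$$

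As a real matrix, $B$ is symmetric with eigenvalues $\sqrt2\pm1$. From now on we use $c_-$, written simply $c$, as a linear coordinate for the Cauchy data $(\xi,\dot\xi)$ at $X=0$.

**The complete excursion.** We claim the following.

*Let the initial coordinate $c$ of $y$ range over a compact subset of $\mathbb C\setminus\{0\}$. For small $\gamma$, $X$ returns transversally to zero at a first time $t_*$. With $A=\int_0^{t_*}X\,dt$, the new coordinate $\mathcal P(c)$ of $y$ satisfies*

$$\mathcal P(c)=e^{iA}Bc+o(1),\qquad\gamma^2A=\frac{2}{3|Bc|^4}+o(1),\tag{16}$$

*uniformly as $\gamma\to0$. The transfer matrices of Eq. (12) are*

$$e^{i\nu A}B+o(1),\qquad\nu=\sqrt2,\ 1/\sqrt5.\tag{17}$$

To prove this, fix $R$. On bounded time intervals $X(t)\to t$, and Eq. (13) converges to the limiting equation. At the first time $t_1$ with $X=R$, the amplitude of $y$ is thus $Bc+O(R^{-2})+o(1)$. By Eq. (14) it keeps this form while $X\ge R$. During that time,

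$$\ddot X=-\gamma\Big[|Bc|^2+\operatorname{Re}\big((Bc)^2e^{2i\Phi}\big)+O(R^{-2})+o(1)\Big].$$

Integration by parts bounds $\int e^{2i\Phi}dt$ by $C/R$ on every subinterval, because $X$ has at most two monotone pieces. Hence

$$\dot X(t)=1-\gamma(t-t_1)\big[|Bc|^2+O(R^{-2})+o(1)\big]+o(1).$$

It follows that $X$ comes back to $R$. Up to relative errors $O(R^{-2})+o(1)$, this takes time $2/(\gamma|Bc|^2)$, and the area under $X$ is $2/(3\gamma^2|Bc|^4)$.

At the return to $X=R$, both $y$ and $\dot y$ are bounded, so conservation of energy gives $\dot X=-1+o(1)$. The remaining motion lasts a bounded time and again converges to the limiting equation. On it, $\Phi=\nu A-\nu(t-t_*)^2/2+o(1)$. Moving the origin of the phase to $t_*$ therefore multiplies each amplitude by $e^{i\nu A}$. Letting first $\gamma\to0$ and then $R\to\infty$ proves Eqs. (16) and (17).

By the symmetry $X\to-X$, the same maps describe the excursions with $X<0$.

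### 3.3 Production of information in the slow system

We now show that *the flow of Eq. (9) has a compact invariant set $\Lambda$ of positive entropy, which lies in a nonzero energy level and is hyperbolic in that level.*

For small $d>0$, consider the box

$$\mathcal B=\{\varrho e^{i\varphi}:\ |\varrho-1|\le d,\ |\varphi-\pi/8|\le d\}.$$

On it, Eq. (15) gives $|\arg Bc+\pi/8|\le C_0d$ and

$$|Bc|=\varrho\,(3-2\sqrt2\sin2\varphi)^{1/2}=1+(\varrho-1)-2(\varphi-\pi/8)+O(d^2).\tag{18}$$

Put $A_l=2\pi l+\pi/4$. Call a positive integer $l$ good if $\sqrt2A_l$ and $A_l/\sqrt5$ both lie within $d$ of $2\pi\mathbb Z$. The numbers $1,\sqrt2,1/\sqrt5$ are linearly independent over $\mathbb Q$. By Weyl's equidistribution theorem, the good integers have positive density. We can therefore take arbitrarily large good integers $l_1<l_2$ with $l_2/l_1\to1$.

Choose $\gamma$ by $\gamma^2A_{l_1}=2/3$, and define the disjoint compact sets

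$$S_i=\{c\in\mathcal B:\ |A(c)-A_{l_i}|\le(C_0+2)d\},\qquad i=1,2.$$

Call a path in $\mathcal B$ a crossing if it joins the two sides $\varphi=\pi/8\pm d$. By Eq. (18), $|Bc|$ runs from above $1+d/2$ to below $1-d/2$ along a crossing. By Eq. (16), for large $l_1$ and each $i$, the crossing has a subpath in $S_i$ on which $A-A_{l_i}$ runs from $-(C_0+2)d$ to $(C_0+2)d$. On this subpath,

$$|\mathcal P(c)|=1+o(1),\qquad\big|\arg\mathcal P(c)-\pi/8-(A-A_{l_i})\big|\le C_0d+o(1).$$

Its image therefore contains a crossing.

By induction, every finite itinerary through $S_1$ and $S_2$ is realized by an orbit of $\mathcal P$. By compactness, so is every two-sided infinite itinerary. The maximal invariant set in $S_1\cup S_2$ thus has entropy at least $\log2$.

The map $\mathcal P$ is a smooth embedding of a disc containing $\mathcal B$, so it extends to a diffeomorphism of the sphere. The variational principle and (K) give a hyperbolic set of positive entropy arbitrarily close to $S_1\cup S_2$.

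On this set the matrices (17) are within $O(d)+o(1)$ of $B$, since $l_1$ and $l_2$ are good. All matrices close enough to the hyperbolic matrix $B$ share an expanding invariant cone, and so do their inverses. Taking first $d$ small and then $l_1$ large makes both equations in (12) uniformly hyperbolic. The flow orbits through the set, with both signs of $\dot X$, form the required $\Lambda$.

### 3.4 Persistence of the production of information

Structural stability does not carry $\Lambda$ over to the chain. The function $\mathcal H$ is not conserved by $F$, and orbits could drift away in that direction. We use the symplectic structure to select orbits that do not drift.

Write $(\mathbf q,\mathbf p)\in\mathbb R^8$ for the slow variables, and let $\mathcal D_\rho(\mathbf q,\mathbf p)=(\rho\mathbf q,\rho^2\mathbf p)$. Then

$$\mathcal H\circ\mathcal D_\rho=\rho^4\mathcal H,\qquad\phi^t\circ\mathcal D_\rho=\mathcal D_\rho\circ\phi^{\rho t}.$$

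After shrinking $\Lambda$ by a dilation, the set $\hat\Lambda=\bigcup_{1/2\le\rho\le2}\mathcal D_\rho\Lambda$ lies in the interior of a closed ball $\mathcal U$ from which the flow exists for $|t|\le2$. Let $e_*\ne0$ be the value of $\mathcal H$ on $\Lambda$. We prove the following.

*There is $h_0>0$ such that every smooth symplectic map $G$ on $\mathcal U$ that is sufficiently $C^2$-close to $\phi^1$ has a compact invariant set $\Gamma$ of entropy at least $h_0$. The set $\Gamma$ can be required to lie in any prescribed neighborhood of $\hat\Lambda$.*

**Invariant strips.** For $z\in\Lambda$, the immersion $\iota_z(s,\rho)=\mathcal D_\rho\phi^sz$ is invariant under $\phi^1$, which acts on it by

$$g_0(s,\rho)=(s+\rho,\rho).$$

Derivatives of the iterates of $g_0$ grow only linearly, while the normal directions are uniformly hyperbolic. These leaves are therefore 2-normally hyperbolic.

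To remove their boundaries, write $\rho=1+\frac12\sin\theta$ and consider the map $(z,\theta)\mapsto(\phi^{\rho}z,\theta)$ near $\Lambda\times S^1$ in $\{\mathcal H=e_*\}\times S^1$. On $|\theta|<\pi/2$ it is conjugate to $\phi^1$. Using a cutoff, replace it by $G$ on the part of this region where $|\rho-1|\le1/3$.

By (L), there are immersions $\tilde\iota_z$ and maps $g=g_z$, uniformly $C^2$-close to $\iota_z$ and $g_0$, such that

$$G\circ\tilde\iota_z=\tilde\iota_z\circ g\qquad\text{for }s\in\mathbb R,\ |\rho-1|\le1/4.$$

**A generating function on each strip.** Let $\alpha=(2\mathbf p\cdot d\mathbf q-\mathbf q\cdot d\mathbf p)/(4e_*)$. Its differential is a constant multiple of the symplectic form. Homogeneity gives $\alpha(v_{\mathcal H})=\mathcal H/e_*$, and hence

$$\iota_z^*\alpha=\rho^3ds,\qquad(\phi^1)^*\alpha-\alpha=d\big(\mathcal H/4e_*\big).$$

Since $\mathcal U$ is a ball, $G^*\alpha-\alpha=dS$ with $S$ uniformly close to $\mathcal H/4e_*$.

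Write $\tilde\iota_z^*\alpha=b_1ds+b_2d\rho$, where $(b_1,b_2)$ is $C^1$-close to $(\rho^3,0)$. Put $w=\int_1^\rho b_2\,d\rho'$ and $I=b_1-\partial_sw$. Then

$$\tilde\iota_z^*\alpha=I\,ds+dw,\qquad\partial_\rho I=\partial_\rho b_1-\partial_sb_2>0.$$

It follows that $g^*(I\,ds)-I\,ds=d\tilde S$, where $\tilde S=S\circ\tilde\iota_z+w-w\circ g$ is uniformly close to $\rho^4/4$.

Fix $0<\eta\le1/8$. For $|s'-s-1|\le\eta$, there is a unique $\rho$ such that the first component of $g(s,\rho)$ is $s'$, and this $\rho$ is close to $s'-s$. Regard $\tilde S$ as a function of $(s,s')$, and put $\mathcal L=\tilde S-(s'-s)+\frac34$. With $I'=I\circ g$, we have

$$d\mathcal L=(I'-1)\,ds'-(I-1)\,ds,\qquad|\mathcal L(s,s')-f(s'-s)|\le\varsigma.\tag{19}$$

Here $f(\Delta)=\Delta^4/4-\Delta+3/4$, and $\varsigma\to0$ as $G\to\phi^1$, uniformly in $z$. The function $f$ is nonnegative and vanishes only at $\Delta=1$, where it has a double zero.

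**Orbits that stay in the strip.** Minimize $\sum_k\mathcal L(s_k,s_{k+1})$ over all finite sequences with two prescribed distant endpoints and steps in $[1-\eta,1+\eta]$. The number of steps is free but bounded, so a minimizer exists.

Take any step $\Delta$ of the minimizer, and a block of $M\ge2/\eta$ consecutive steps containing it. This block costs at least $f(\Delta)-M\varsigma$. If its total length is $\ell$, it can be replaced by $\lceil\ell\rceil\le2M$ equal steps, each within $2/M$ of $1$. The replacement costs at most $C/M+2M\varsigma$. Minimality gives

$$f(\Delta)\le C/M+3M\varsigma.$$

Choose $M$ large and then $\varsigma$ small, so that the right side is less than both $f(1-\eta)$ and $f(1+\eta)$.

No step of the minimizer then touches the constraint, so the sum is stationary in each interior $s_k$. By Eq. (19), the arriving and departing values of $I$ agree at $s_k$. Since $I$ is strictly increasing in $\rho$, the minimizer defines an orbit segment of $g$.

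Let the endpoints tend to $\pm\infty$ and take a convergent subsequence. For each $z\in\Lambda$ we obtain a complete $G$-orbit $\zeta_k=\tilde\iota_z(s_k,\rho_k)$ with

$$0\le s_0\le2,\qquad|s_{k+1}-s_k-1|\le\eta,\qquad|\zeta_k-\phi^{s_k}z|\le C\eta.\tag{20}$$

Let $\Gamma$ be the closure of the union of these orbits.

**Counting the orbits.** Since $\Lambda$ has positive entropy, there are $h_0,d_0>0$ with the following property. For arbitrarily large $p$, there are at least $e^{2h_0p}$ points of $\Lambda$ whose flow orbits are pairwise $d_0$-separated on $[2,p/2]$.

Fix $d_1$ small compared with $d_0$. Then fix an integer $M_1$ with $(\log4)/M_1<h_0$, and take $\eta\le d_1/M_1$. Assign to each of these points the record

$$\big(\lfloor s_{jM_1}/d_1\rfloor\big)_{0\le j\le p/M_1}.$$

By Eq. (20), each entry leaves at most four possibilities for the next. There are thus at most $C4^{p/M_1}$ records.

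Two points with the same record satisfy $|s_k-s_k'|\le3d_1$ for $0\le k\le p$. If their $G$-orbits stayed $d_1$-close for these $k$, Eq. (20) would put their flow orbits within $Cd_1$ of each other at the times $s_k$. They would then be within $C'd_1<d_0$ on all of $[2,p/2]$, a contradiction. Hence the entropy of $\Gamma$ is at least $2h_0-(\log4)/M_1\ge h_0$. Decreasing $\eta$ places $\Gamma$ as close to $\hat\Lambda$ as desired, which completes the proof.

The unstable cones of $\hat\Lambda$ persist on $\Gamma$. Thus $\Gamma$ has an invariant splitting $E^u\oplus E^{cs}$, with $E^u\ne0$ and angles bounded below, such that

$$\|DG^{-k}|_{E^u}\|\le Ce^{-4b_0k},\qquad\|DG^{k}|_{E^{cs}}\|\le Ce^{b_0k},\qquad k\ge0.\tag{21}$$

The constants $b_0,C>0$ are the same for all $G$ close enough to $\phi^1$.

### 3.5 Relation between transfer of energy and production of information

We can now prove Eq. (3). By Eq. (10), we may fix $\epsilon$ so small that Subsec. 3.4 applies to $G=F^m$. The return map on $H=1/2$ stays symplectic when the harmonic term is restored, and it depends smoothly on $\delta$. The same conclusions therefore hold for all $0\le\delta\le\delta_0$. By Eq. (5), this covers all $\beta E/N\ge e_0$, with $e_0$ independent of $N$.

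**Entropy.** The flow orbits through $\Gamma$ form a compact invariant set. Each return takes a time close to $T$, so this set has entropy at least $h_0/(2mT)\ge h_0\epsilon/2$. By the variational principle, it carries an ergodic measure $\mu$ of entropy at least $h_0\epsilon/4$. Equation (1), applied to the six-particle ring, bounds this entropy above by a constant. In the original units, $H_{KS}\asymp\Omega$.

**Transfer of energy.** On the orbit (7), the scaled kinetic energy is $\dot u^2$, whose total variation over a period is $2$. For small $\epsilon$ and $\delta_0$, each orbit in the support of $\mu$ follows (7) closely during every return. For one group of six particles, the scaled rates thus satisfy $1/T\le\langle|\dot K|\rangle\le W\le C$.

The $N/6$ groups move identically, and the unit of power is $2\Omega^5/(9\beta)$. Therefore

$$\frac\beta N\Big\langle\Big|\frac{dK}{dt}\Big|\Big\rangle\asymp\frac{\beta W}{N}\asymp\Omega^5.\tag{22}$$

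**Lyapunov exponents of the full chain.** The scaled variational equation is

$$\ddot\xi_j=k_j(t)(\xi_{j+1}-\xi_j)-k_{j-1}(t)(\xi_j-\xi_{j-1}),$$

where the stiffnesses $k_j$ are bounded independently of $N$. In the original units, this gives $\lambda_1\le C\Omega$ and $\Sigma\le CN\Omega$.

Since $k_{j+6}=k_j$, the equation splits into sectors $\xi_{j+6}=e^{i\chi}\xi_j$, with $\chi\in(12\pi/N)\mathbb Z$ modulo $2\pi$. Each sector is a system on $\mathbb C^{12}$ whose coefficients differ by $O(|\chi|)$ from those at $\chi=0$.

At $\chi=0$ the system is block triangular. One block is the linearized return dynamics, controlled by Eq. (21). The others correspond to the flow direction, the energy and the center of mass, and grow at most polynomially. One iterate of $G$ takes a time close to $1/\epsilon$. After multiplication of the solutions by $e^{-2b_0\epsilon t}$, each diagonal block therefore has an exponential dichotomy. The off-diagonal terms are bounded, so the whole system has one too, with a nontrivial unstable part and constants uniform in $\delta$.

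By (R), there is $\chi_0>0$ such that every sector with $|\chi|\le\chi_0$ has an exponent at least $2b_0\epsilon$. There are at least $\chi_0N/(12\pi)$ such sectors. In the original units, $\lambda_1\asymp\Sigma/N\asymp\Omega$. Together with $H_{KS}\asymp\Omega$ and Eqs. (5) and (22), this proves Eq. (3).

### 3.6 Generalization to other measures and to fixed ends

Fix a periodic chain with $N$ divisible by $6$, and allow constants to depend on $N$. For $\beta E\ge1$, every point of the energy surface satisfies $|V'(r_j)|\le C\beta^{1/4}E^{3/4}$ and $|\dot r_j|\le2\sqrt E$. Every invariant measure thus has $\beta W\le C(\beta E)^{5/4}$. Combining this with Eqs. (3) and (4), we obtain for $\beta E/N\ge e_0$:

$$h_{top}(E)\asymp(\beta E)^{1/4},\qquad\beta W\asymp H_{KS}^{\,5}\quad\text{whenever }H_{KS}\ge\tfrac12h_{top}(E).\tag{23}$$

In terms of $W$, the fifth-power law therefore holds for every ergodic measure that produces at least half the largest possible amount of information.

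For fixed ends, the part of Eq. (3) that involves only exponents follows from the known instability of the orbit SPO1 used in Ref. [2] (see Refs. [16,17]). This orbit exists for odd $N$. Its even particles are at rest and its odd ones have displacements $\pm\hat x(t)$ with alternating signs, where $\ddot{\hat x}=-2\hat x-2\beta\hat x^3$. All springs have equal energy, so $W=\langle|\dot K|\rangle$, and scaling gives Eq. (22) at large $\beta E/N$.

The variational equation of SPO1 decouples into sine modes. After scaling, their high-energy limits are

$$\ddot\xi+g_lu^2\xi=0,\qquad g_l=6\sin^2\frac{\pi l}{2(N+1)}.$$

For the coefficients $1$ and $3$, this Hill equation has the solutions $u$ and $\dot u$. Both are antiperiodic over $T/2$, with one zero in that time. Hence $(1,3)$ is its first instability interval.

For $N\ge11$, at least a fixed fraction of the $g_l$ lie in $[3/2,9/4]$, where the instability is uniform. Thus $\lambda_1\asymp\Sigma/N\asymp\Omega$ at large $\beta E/N$, uniformly in $N$. The second inequality in Eq. (4) is therefore sharp up to a constant factor for both boundary conditions.

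## 4 Discussion

We have proved a power law between the transfer of energy and the production of information in the FPU β-chain. Its exponent at high energy is $5$. The value $2.60$ in Eq. (2) was fitted on a short interval of moderate energies. The fits of Ref. [2] that extend to $E=10^4$ give exponents $1.25$ for the transfer of energy and $0.23$ for $\lambda_1$, close to our $5/4$ and $1/4$.

Our lower bound concerns the entropy itself, so it does not assume equality in Eq. (1) or any shape of the Lyapunov spectrum. Since the proof includes $\delta=0$, it also shows that the purely quartic ring of six particles has positive topological entropy at every positive energy.

Several questions remain open. The entropy bound requires periodic ends and $N$ divisible by $6$. For fixed ends we have proved Eq. (4) and the law for the exponents, but not that the entropy is positive. Our measures are concentrated near the orbit (7), and we make no claim about the Liouville measure. For these measures $\Sigma$ grows in proportion to $N$ while $H_{KS}$ does not, so the extensivity of $h_{top}$ is undecided. Finally, we have not computed $e_0$ or the constants in Eq. (3).

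## Appendix

Here we prove Eq. (4). By Eq. (1), it is enough to bound $\Sigma$. We use the classical method of estimating the growth of volumes in a time-dependent metric.

For a solution $\xi$ of the variational equation, write $w_j=\xi_{j+1}-\xi_j$. Fix $\omega>0$, and define

$$k_j=1+3\beta r_j^2,\qquad\tilde k_j=1+3\max(\beta r_j^2,\omega^2),\qquad Q=\sum_j\dot\xi_j^2+\sum_j\tilde k_jw_j^2.$$

The form $Q$ is Lipschitz in time and uniformly equivalent to the Euclidean metric on the energy surface. It therefore gives the same Lyapunov exponents. For almost every time,

$$\frac12\frac{dQ}{dt}=\sum_j(\tilde k_j-k_j)\,w_j\dot w_j+\frac12\sum_j\frac{d\tilde k_j}{dt}\,w_j^2.\tag{24}$$

The logarithmic growth rate of volume in an evolving subspace is the trace of the form (24) on that subspace, relative to $Q$. This trace is at most the sum of the positive eigenvalues of the separate terms.

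The linear forms $w_j$ and $\dot w_j$ are orthogonal in the metric dual to $Q$, with norms at most $\tilde k_j^{-1/2}$ and $\sqrt2$. Moreover, $0\le\tilde k_j-k_j\le3\omega^2$ and $\tilde k_j\ge3\omega^2$. Each term of the first sum thus has at most one positive eigenvalue, bounded by

$$\frac12\cdot3\omega^2\cdot\frac{\sqrt2}{\sqrt3\,\omega}=\sqrt{\frac32}\,\omega.$$

Each term of the second sum contributes at most half the positive part of $\frac{d}{dt}\log\tilde k_j$. Since $\log\tilde k_j$ is bounded, the mean of this bound is $\frac14\langle|\frac{d}{dt}\log\tilde k_j|\rangle$. The derivative vanishes almost everywhere on the set of times where $\beta r_j^2\le\omega^2$. Elsewhere,

$$\Big|\frac{d}{dt}\log\tilde k_j\Big|\le\frac{2|\dot r_j|}{|r_j|}\le\frac{2\beta^2|r_j^3\dot r_j|}{\omega^4}\le\frac{2\beta}{\omega^4}\Big|\frac{d}{dt}V(r_j)\Big|.$$

Applying these estimates to the unstable Oseledets subspace and averaging over time, we find

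$$\Sigma\le\sqrt{\frac32}\,n\omega+\frac{\beta W}{2\omega^4}.$$

If $W=0$, let $\omega\to0$. Otherwise, take $\omega=(\beta W/n)^{1/5}$. Since $\sqrt{3/2}+1/2<7/4$, Eq. (4) follows.
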